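# A short proof of the Jones–Ward theorem on conical limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Ward proved that the conical limit set of a uniformly quasiconformal group on the disc can have any normalized Lebesgue measure in $[0,1]$. Their main step is the construction of a Fuchsian group whose conical limit set is Lebesgue-null but carries a doubling measure. We give a short, elementary proof of both statements. It shows that the conical limit set of every infinite normal subgroup of a cocompact Fuchsian group carries a doubling measure.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $\mathbb T$ its boundary. Let $m$ be normalized Lebesgue measure on $\mathbb T$, and let $d$ be the distance of the hyperbolic metric $2|dz|/(1-|z|^2)$.

Suppose that a group $H$ of homeomorphisms acts discontinuously on $\mathbb D$. Its *conical limit set* $L_c(H)$ consists of the points $\zeta\in\mathbb T$ such that, for some $a>1$, the cone
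$$\{z\in\mathbb D:\ |z-\zeta|\le a(1-|z|)\}$$
contains infinitely many points of the orbit $H(0)$. Equivalently, infinitely many orbit points lie within a bounded hyperbolic distance of the radius ending at $\zeta$. We call $H$ a *quasiconformal group* if its elements are quasiconformal with a common dilatation bound.

A measure $\mu$ on $\mathbb T$ is *doubling* if $\mu(2E)\le \mathrm{const}\cdot\mu(E)$ for all arcs $E$, where $2E$ is the concentric arc of twice the length.

For Fuchsian groups, and for quasiconformal groups on balls of dimension at least three, the conical limit set has measure zero or one; see [JW, §1] for the history. Jones and Ward showed that this fails for quasiconformal groups on the disc.

**Theorem A** ([JW, Theorems 1.1 and 1.2]).

1. *For every $\lambda\in[0,1]$ there is a quasiconformal group $H$ on $\mathbb D$ with $m(L_c(H))=\lambda$.*
2. *There are a torsion-free Fuchsian group $G$ and a doubling probability measure $\mu$ on $\mathbb T$ with $m(L_c(G))=0$ and $\mu(L_c(G))=1$.*

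The proof in [JW] is the only earlier one I know. Part 1 follows quickly from part 2, whose proof occupies Sections 4–15 of that paper. The group used there uniformizes the complement of the ternary Cantor set. The measure is built on an irregular, infinitely branching grid that comes from Whitney decompositions of the surface. Controlling that grid takes harmonic measure estimates, chord-arc domains and $A_\infty$-equivalence. These are followed by two moment estimates and the strong law of large numbers for martingales.

**What is new.** We prove both parts of Theorem A without any of these tools. The main step is the following general result.

**Theorem B.** *Let $G$ be an infinite normal subgroup of a cocompact Fuchsian group $\Gamma$. Then there is a doubling probability measure $\mu$ on $\mathbb T$ with $\mu(L_c(G))=1$.*

The proof uses the ordinary $M$-adic grid. By compactness, every grid arc has a child, other than its two end children, that leads back towards the orbit $G(0)$. We give that child almost all the mass. Treating all the other children alike makes the measure doubling, and Fatou's lemma shows that it lives on the conical limit set.

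Sections 2–5 contain the whole proof of Theorems A and B. Section 6 adds two complements. First, our example has $\dim L_c(G)<1$, as does that of [JW]. Second, every $\lambda\in[0,1]$ is attained by a quasiconformal conjugate of *any* infinite normal subgroup of infinite index in a cocompact Fuchsian group.

**Credit.** The idea of biasing a doubling measure towards a compact part of the surface is due to Jones and Ward. So is the deduction of part 1 from part 2, which we reprove in Section 5. Mass distributions of the type used here go back to Kahane [K]. The version with one heavy child appears in Käenmäki–Rajala–Suomala [KRS], where the heavy child is always the central one. Inequality (5) below is a drift inequality in the manner of Foster's criterion for Markov chains [F].

## 2. Steering towards the orbit

In Sections 2 and 3, $G$ and $\Gamma$ are as in Theorem B. Put
$$u(z)=d(z,G(0)).$$
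This function is $G$-invariant and $1$-Lipschitz for $d$. Moving towards a nearest orbit point shows that
$$\text{for every } z \text{ there is } \tilde z \text{ with } d(z,\tilde z)\le1 \text{ and } u(\tilde z)\le\max\{u(z)-1,\,0\}. \tag{1}$$

For $x\in\mathbb R$ and $0<t\le1$, write $p(x,t)=(1-t)e^{2\pi i x}$. The hyperbolic density at $p(x,t)$ is at most $2/t$. Moving first along a circle and then along a radius therefore gives
$$d\big(p(x,t),p(x',t')\big)\le \frac{4\pi|x-x'|}{t}+2\log\frac{t}{t'}\qquad(t'\le t). \tag{2}$$

The first lemma says that the decrease in (1) can always be achieved by a bounded step *towards the boundary*.

**Lemma 1.** *There is $\eta\in(0,1/8)$ such that for every $(x,t)$ there is $(x',t')$ with*
$$|x'-x|\le t/8,\qquad \eta t\le t'\le t/2,\qquad u(p(x',t'))\le\max\{u(p(x,t))-1,\,0\}.$$

*Proof.* The limit set of $G$ is closed and nonempty, and it is $\Gamma$-invariant because $G$ is normal. Every $\Gamma$-orbit in $\mathbb T$ is dense, so this limit set is $\mathbb T$. Hence every orbit in $\mathbb D$ of every Möbius conjugate of $G$ accumulates at $1$.

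Since $\Gamma$ is cocompact, $\operatorname{Aut}(\mathbb D)=\Gamma K$ for a compact set $K$. Let $B=\{v:d(0,v)\le1\}$, and for $0<c<1$ let
$$U_c=\{w\in\mathbb D:\ |w-1|<\tfrac12,\ \ 1-|w|^2>c\}.$$
Consider the set of $(k,v)\in K\times B$ for which the orbit $k^{-1}Gk(v)$ meets $U_c$. These sets are open, they increase as $c\downarrow0$, and together they cover $K\times B$. By compactness, one of them is all of $K\times B$. Fix that $c$. If $A=\gamma k$ with $\gamma\in\Gamma$, then $A^{-1}GA=k^{-1}Gk$ by normality. Thus
$$A^{-1}GA(v)\cap U_c\neq\emptyset\qquad\text{for all }A\in\operatorname{Aut}(\mathbb D),\ v\in B. \tag{3}$$

Given $(x,t)$, put $\zeta=e^{2\pi ix}$, $r=1-t$ and
$$A(w)=\zeta\,\frac{w+r}{1+rw}.$$
Then $A(0)=p(x,t)$. Choose $\tilde z$ as in (1) for $z=A(0)$, and apply (3) with $v=A^{-1}(\tilde z)$. We obtain $w\in U_c$ such that $z'=A(w)$ lies in the $G$-orbit of $\tilde z$. So $u(z')=u(\tilde z)$ satisfies the required bound.

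Since $1\le|1+rw|\le2$,
$$|z'-\zeta|=\frac{t\,|w-1|}{|1+rw|}\le\frac t2,\qquad 1-|z'|^2=\frac{(1-r^2)(1-|w|^2)}{|1+rw|^2}\ge\frac{ct}4 .$$
Hence $z'=p(x',t')$ with $ct/8\le t'\le t/2$ and $2\pi|x'-x|\le\arcsin(t/2)\le\pi t/4$. Take $\eta=c/8$. ∎

Identify $\mathbb T$ with $[0,1)$ by $x\mapsto e^{2\pi ix}$. To an interval $I$ with midpoint $x$ and length $|I|$, attach the point $z_I=p(x,|I|)$. Set
$$C=2\pi+2\log(1/\eta),$$
and fix integers $N\ge C+1$ and $M\ge\eta^{-N}$. In particular $M>8$.

The *grid arcs of generation $n\ge0$* are the intervals $[jM^{-n},(j+1)M^{-n})$ with $0\le j<M^n$. Each has $M$ *children* in the next generation. The first and last of them are its *end children*.

**Lemma 2.** *Every grid arc $I$ has a child $I^*$, not an end child, such that*
$$u(z_{I^*})\le\max\{u(z_I)-1,\ C\}.$$

*Proof.* Let $x_0$ be the midpoint of $I$ and let $t_0=|I|$. Apply Lemma 1 repeatedly to get $(x_1,t_1),(x_2,t_2),\dots$. Let $k$ be the last index with $t_k\ge t_0/M$. Then $k\ge N$, because $t_N\ge\eta^Nt_0\ge t_0/M$. Also $\eta t_k\le t_{k+1}<t_0/M$.

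We have $|x_k-x_0|\le\sum_j t_j/8\le t_0/4$. So $x_k$ lies in a child $I^*$ of $I$ which is not an end child. Since $|I^*|\le t_k\le |I^*|/\eta$, inequality (2) gives $d(p(x_k,t_k),z_{I^*})\le C$. Therefore
$$u(z_{I^*})\le\max\{u(z_I)-k,\,0\}+C\le\max\{u(z_I)-1,\ C\}.\qquad ∎$$

## 3. The measure: proof of Theorem B

By (2), every child $J$ of a grid arc $I$ satisfies
$$u(z_J)\le u(z_I)+L,\qquad\text{where } L=2\pi+2\log M. \tag{4}$$
Let $\varepsilon=e^{-L}/(8M)$. Give the circle mass $1$, and pass the mass down the grid by the following rule:

> Each child of $I$ other than $I^*$ receives mass $\varepsilon\mu(I)$, and $I^*$ receives the rest.

Every child receives a fraction in $[\varepsilon,1-\varepsilon]$ of its parent's mass, so arcs of generation $n$ have mass at most $(1-\varepsilon)^n$. The distribution function, so far defined at the grid points, therefore extends to an increasing homeomorphism of $[0,1]$. This defines a probability measure $\mu$ with full support and no atoms.

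**The measure is doubling.** We claim that adjacent grid arcs of the same generation have mass ratio at most $1/\varepsilon$. This is clear if they have the same parent. Otherwise they are end children of adjacent parents. Both then receive the fraction $\varepsilon$, so their mass ratio equals that of their parents. The claim follows by induction.

Given an arc $E$, choose $n$ with $M^{-n}\le|E|/2<M^{1-n}$. Up to endpoints, $E$ contains a grid arc of generation $n$. The arc $2E$ is covered by at most $4M+1$ consecutive grid arcs of that generation, including this one. Hence
$$\mu(2E)\le(4M+1)\,\varepsilon^{-4M}\mu(E).$$

**The measure lives on $L_c(G)$.** Let $I_n(x)$ be the grid arc of generation $n$ containing $x$, and put
$$W_n(x)=\exp u(z_{I_n(x)}).$$
Let $I$ be a grid arc of generation $n$. Using Lemma 2 on $I^*$ and (4) on the other children, we get
$$\int_I W_{n+1}\,d\mu\le\mu(I)\Big(e^{u(z_I)-1}+e^C+M\varepsilon\, e^{u(z_I)+L}\Big).$$
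Now $e^{-1}+M\varepsilon e^L=e^{-1}+\frac18<\frac12$. Summing over $I$ gives
$$\int W_{n+1}\,d\mu\le\frac12\int W_n\,d\mu+e^C. \tag{5}$$
Since $W_0=1$, it follows that $\int W_n\,d\mu\le2e^C$ for all $n$. By Fatou's lemma, $\liminf_n W_n(x)<\infty$ for $\mu$-almost every $x$.

For such an $x$, a subsequence of the points $z_{I_n(x)}$ stays within a bounded distance of $G(0)$. These points tend to $e^{2\pi ix}$, and by (2) they lie within distance $2\pi$ of the radius ending there. So $e^{2\pi ix}\in L_c(G)$. This proves Theorem B. ∎

## 4. The group: proof of Theorem A(2)

Let $Y$ be a compact Riemann surface of genus $2$, and let $\alpha$ be a closed segment in a coordinate disc of $Y$. Slit two copies of $Y$ along $\alpha$ and glue them crosswise. This gives a compact Riemann surface $X$ of genus $4$ and a holomorphic double cover $q:X\to Y$, branched over the endpoints of $\alpha$.

Uniformize $X=\mathbb D/\Gamma$ and $Y=\mathbb D/\Gamma'$, with $\Gamma$ and $\Gamma'$ torsion-free. The map $q$ lifts to a nonconstant holomorphic map $f:\mathbb D\to\mathbb D$ satisfying
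$$f\circ\gamma=\rho(\gamma)\circ f\qquad(\gamma\in\Gamma),$$
where $\rho:\Gamma\to\Gamma'$ is the homomorphism induced by $q$ on fundamental groups. Let
$$G=\ker\rho .$$

The simple closed curve $q^{-1}(\alpha)$ separates $X$ into two pieces of genus $2$, so it is not null-homotopic. Its image lies in $\alpha$ and is therefore null-homotopic. Thus $G$ is nontrivial, and being torsion-free it is infinite. Theorem B gives a doubling probability measure $\mu$ with $\mu(L_c(G))=1$.

The bounded holomorphic function $f-f(0)$ vanishes on $G(0)$ but not identically. Since $G$ acts freely, the Blaschke condition gives
$$\sum_{g\in G}\big(1-|g(0)|\big)<\infty.$$
Each point of $L_c(G)$ lies, for some integer $a\ge 2$, in infinitely many of the arcs
$$\{\zeta\in\mathbb T:\ |\zeta-g(0)|\le a(1-|g(0)|)\},\qquad g\in G. \tag{6}$$
For fixed $a$ these arcs have lengths $O(1-|g(0)|)$. So $m(L_c(G))=0$ by the Borel–Cantelli lemma. ∎

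## 5. Conjugation: proof of Theorem A(1)

We use two classical facts.

* **Beurling–Ahlfors** [BA]. If $\nu$ is a doubling probability measure on $\mathbb T$, then $e^{2\pi ix}\mapsto e^{2\pi i\nu([0,x])}$ extends to a homeomorphism of $\overline{\mathbb D}$ that is quasiconformal in $\mathbb D$.
* **Quasisymmetry** [AIM, Chapter 3]. If $\varphi:\mathbb C\to\mathbb C$ is a quasiconformal homeomorphism, there is an increasing function $\Psi:(0,\infty)\to(0,\infty)$ such that, for all $z\neq\zeta,\omega$,
$$\frac{|\varphi(z)-\varphi(\zeta)|}{|\varphi(z)-\varphi(\omega)|}\le\Psi\Big(\frac{|z-\zeta|}{|z-\omega|}\Big).$$

**Lemma 3.** *Let $G$ be a Fuchsian group and $\nu$ a doubling probability measure on $\mathbb T$. Then there is a quasiconformal homeomorphism $\varphi$ of $\mathbb D$ such that $H=\varphi G\varphi^{-1}$ is a quasiconformal group with $m(L_c(H))=\nu(L_c(G))$.*

*Proof.* Let $\varphi$ be the Beurling–Ahlfors extension, so that $m(\varphi(E))=\nu(E)$ for Borel sets $E\subset\mathbb T$. After composing with a diffeomorphism of $\mathbb D$ that is the identity near $\mathbb T$, we may assume $\varphi(0)=0$. Then $\varphi$ extends by reflection to a quasiconformal homeomorphism of $\mathbb C$.

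The group $H$ acts discontinuously, and the dilatations of its elements are at most the square of that of $\varphi$. Also $H(0)=\varphi(G(0))$.

Let $z\in\mathbb D$ and $\zeta\in\mathbb T$. Choose $\omega\in\mathbb T$ so that $\varphi(\omega)$ is a point of $\mathbb T$ nearest to $\varphi(z)$. Since $|z-\omega|\ge1-|z|$,
$$\frac{|\varphi(z)-\varphi(\zeta)|}{1-|\varphi(z)|}\le\Psi\Big(\frac{|z-\zeta|}{1-|z|}\Big).$$
So $\varphi$ maps each cone at $\zeta$ into a cone at $\varphi(\zeta)$. The same argument applies to $\varphi^{-1}$. Hence $L_c(H)=\varphi(L_c(G))$, and the lemma follows. ∎

Take $G$ and $\mu$ from Section 4. The measure $\nu=\lambda\mu+(1-\lambda)m$ is doubling, and $\nu(L_c(G))=\lambda$. Lemma 3 completes the proof of Theorem A. ∎

## 6. Two complements

Neither result in this section is needed for Theorem A.

**Proposition C.** *For the group $G$ of Section 4, $L_c(G)$ has Hausdorff dimension less than $1$.*

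*Proof.* Let $P(w,\omega)=(1-|w|^2)/|w-\omega|^2$ be the Poisson kernel, and for $\omega\in\mathbb T$ put $v_\omega(z)=P(f(z),\omega)^{1/2}$. Let $Sv(z)$ denote the mean of a function $v$ over the hyperbolic circle of radius $1$ about $z$.

The function $v_\omega^2$ is harmonic and nonconstant, so it is nonconstant on every circle. The strict Cauchy–Schwarz inequality gives $Sv_\omega<v_\omega$. Moreover, for $\gamma\in\Gamma$,
$$v_{\rho(\gamma)\omega}\circ\gamma=|\rho(\gamma)'(\omega)|^{-1/2}\,v_\omega.$$
So the continuous ratio $Sv_\omega(z)/v_\omega(z)$ is invariant under the action $(z,\omega)\mapsto(\gamma z,\rho(\gamma)\omega)$ of $\Gamma$ on $\mathbb D\times\mathbb T$. This action is cocompact, so the ratio is bounded by some $\theta<1$.

Put $v=v_1$. Then $S^nv(0)\le\theta^nv(0)$. The number $S^nv(0)$ is an average of means of $v$ over circles about $0$ of hyperbolic radius at most $n$. These means decrease with the radius, because $v$ is superharmonic. Hence the mean of $v$ over any circle about $0$ of radius at least $n$ is at most $\theta^nv(0)$. The integral of $v$ over the annulus $n\le d(0,z)\le n+3$, with respect to hyperbolic area, is therefore $O(e^n\theta^n)$.

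Choose a radius less than $1$ for which the hyperbolic discs about the points of $G(0)$ are disjoint. Since $v$ is $G$-invariant, it has the same positive integral over each of them. Hence
$$\#\{g\in G:\ n+1\le d(0,g(0))<n+2\}=O(e^n\theta^n).$$
As $1-|z|\le2e^{-d(0,z)}$, we get $\sum_{g}(1-|g(0)|)^s<\infty$ whenever $s>1+\log\theta$. Take such an $s\in(0,1)$. Covering by the arcs (6) shows that $L_c(G)$ has zero $s$-dimensional Hausdorff measure. ∎

The same construction can also steer away from the orbit.

**Theorem D.** *Let $G$ be an infinite normal subgroup of infinite index in a cocompact Fuchsian group. Then for every $\lambda\in[0,1]$, some quasiconformal conjugate $H$ of $G$ has $m(L_c(H))=\lambda$.*

*Proof.* Since $\mathbb D/G$ is not compact, there are points $w_j$ with $d(0,G(w_j))\to\infty$. The functions
$$b_j(z)=d(z,G(w_j))-d(0,G(w_j))$$
are $G$-invariant and $1$-Lipschitz, and they vanish at $0$. A subsequence converges locally uniformly to a function $b$ with the same properties.

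Fix $z$. For large $j$ there is a point $z_j$ with $d(z,z_j)=1$ and $b_j(z_j)=b_j(z)-1$. Passing to a limit gives a point $\tilde z$ with
$$d(z,\tilde z)=1,\qquad b(\tilde z)=b(z)-1.$$
This is (1) for $b$, without the cutoff at $0$.

Section 2 used only the invariance of $u$, its Lipschitz bound, and (1). Run with $b$ in place of $u$, it gives Lemmas 1 and 2 without the cutoffs. That is, each grid arc $I$ has a child $I^*$, not an end child, with $b(z_{I^*})\le b(z_I)-1$.

The rule of Section 3 then defines a doubling probability measure $\mu_0$. With $W_n(x)=\exp b(z_{I_n(x)})$, inequality (5) becomes
$$\int W_{n+1}\,d\mu_0\le\frac12\int W_n\,d\mu_0.$$
So $\sum_nW_n<\infty$ almost everywhere for $\mu_0$. By (2), each point of the radius ending at $e^{2\pi ix}$ lies within a bounded distance of some $z_{I_n(x)}$. Hence $b\to-\infty$ along $\mu_0$-almost every radius.

Since $b$ vanishes on $G(0)$, we have $d(z,G(0))\ge|b(z)|$. Therefore $\mu_0(L_c(G))=0$. Take $\mu$ from Theorem B and apply Lemma 3 to $\nu=\lambda\mu+(1-\lambda)\mu_0$. ∎
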